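\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}

\title[Hopf--Rinow and regularity for half-Lie groups]{The Hopf--Rinow theorem and the regularity problem for half-Lie groups}
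\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Harms, and Michor proved that a connected half-Lie group with a strong right-invariant Riemannian metric is geodesically convex if it is $L^2$-regular and satisfies a weak closure condition. We remove the first hypothesis and show that the second one, in its sequential form, is sharp: a connected Hilbert Lie group satisfies it if and only if all of its strong right-invariant metrics are geodesically convex. For trivial center this amounts to weak sequential continuity of the Lie bracket. On a Heisenberg group we find two points which lie on no common geodesic. We also answer the regularity question of these authors by constructing a Banach half-Lie group without exponential map, and we show that their theorem on differentiable elements fails without a local addition.
\end{abstract}

\maketitle
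\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

On a complete Riemannian Hilbert manifold, the distance between two points need not be realized by a geodesic \cite{Grossman}, and there may be no connecting geodesic at all \cite{Atkin}. What survives of the Hopf--Rinow theorem is Ekeland's result that minimizing geodesics reach a dense $G_\delta$ set of endpoints \cite{Ekeland}. Symmetry can improve matters. Bruveris and Vialard \cite{BV} obtained minimizing geodesics between arbitrary points of connected groups of Sobolev diffeomorphisms. These are half-Lie groups, that is, topological groups with a smooth structure for which all right translations are smooth.

Building on work of Marquis and Neeb \cite{MN} on semidirect products, Bauer, Harms, and Michor \cite{BHM} developed a general theory of such groups. Their Hopf--Rinow theorem \cite[Theorem~7.7]{BHM} says that strong right-invariant metrics on connected half-Lie groups are metrically and geodesically complete. It yields minimizing geodesics under two further hypotheses: the group is $L^2$-regular, and the fibers of its evolution map are weakly closed. They also prove that the $C^k$ elements of a Banach half-Lie group with a right-invariant local addition form a Banach half-Lie group, which is regular for $k\ge1$ \cite[Theorems~3.4 and~4.2]{BHM}. They leave open whether every Banach half-Lie group is regular.

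The variational theory has since been extended to Tonelli Lagrangians \cite{MR} and to periodic geodesics \cite{BM}; the latter work again assumes $L^2$-regularity and weak closure. Without a group structure, there is a sufficient criterion for minimizing geodesics due to Bauer, Maor, and Wirth \cite{BMW}, and Maier \cite{Maier} showed that on separable Hilbert manifolds it can be met in every conformal class. Regularity properties of half-Lie groups are studied further in \cite{Pinaud}. Recently, Han and Saluta \cite{HS} constructed non-regular Lie groups on complete locally convex spaces. These spaces are not normable, so the question for Banach half-Lie groups is not affected.

We determine which of the hypotheses in \cite{BHM} are needed. Our results are the following:
\begin{itemize}
\item {\bf The Hopf--Rinow theorem:} In Section~\ref{sec:HR}, we first observe that $L^2$-regularity can be dropped. Our first main result, Theorem~\ref{thm:char}, is a converse. On a connected Hilbert Lie group, weak sequential closure is \emph{necessary and sufficient} for all strong right-invariant metrics to be geodesically convex. This leads to a criterion in terms of the Lie bracket. Thus the unconditional Hopf--Rinow theorem is false for invariant metrics, and Theorem~\ref{thm:heis} shows that even surjectivity of the Riemannian exponential map can fail.

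\item {\bf Regularity:} Our second main result, Theorem~\ref{thm:nonreg} in Section~\ref{sec:reg}, answers the regularity question in the negative. There is a separable Banach half-Lie group with a right-invariant local addition on which some right-invariant vector field has no integral curve.

\item {\bf Differentiable elements:} In Section~\ref{sec:diff}, we show that \cite[Theorem~3.4]{BHM} is false without the local addition, even for Hilbert half-Lie groups. We also exhibit a smooth left translation whose inverse is nowhere differentiable. This settles the question raised after \cite[Definition~3.1]{BHM}.
\end{itemize}
Our non-regular group is not modeled on a Hilbert space, and we do not settle the regularity question for Hilbert half-Lie groups; see Remark~\ref{rem:open}.

\subsection*{Notations and conventions}
As in \cite{BHM}, we write $xy=\mu_x(y)=\mu^y(x)$. We put $\g=T_eG$ and $R_X(x)=T_e\mu^x(X)$ for $X\in\g$. Manifolds are Hausdorff and modeled on real Banach spaces, and derivatives are Fr\'echet derivatives. A \emph{path} is a curve which is of class $W^{1,1}$ in charts. Weak convergence is denoted by $\wto$. We write $\exp$ for the exponential map of a Lie group and $\exp^g$ for that of a metric $g$.

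\section{Half-Lie groups}
\label{sec:half}

We use the terminology of \cite{BHM}, except that the sets $\A_x$ below are defined without reference to an evolution map.

\begin{definition}[Half-Lie groups]
A \emph{half-Lie group} is a topological group $G$ with a compatible smooth manifold structure for which every $\mu^y$ is smooth. The subgroup $G^k$ of \emph{$C^k$ elements} consists of all $x$ for which $\mu_x$ and $\mu_x^{-1}$ are $C^k$. A \emph{right-invariant local addition} is a smooth map $\tau$ from a right-invariant open neighborhood of the zero section of $TG$ to $G$, such that $\tau(0_x)=x$, $\tau\circ T\mu^y=\mu^y\circ\tau$, and $(\pi_G,\tau)$ is a diffeomorphism onto an open subset of $G\times G$.
\end{definition}

\begin{definition}[Controls and regularity]
An integrable $\g$-valued function $\xi$ is the \emph{control} of a path $c$ if $c'(t)=R_{\xi(t)}(c(t))$ almost everywhere. The group is \emph{regular} (\emph{$L^2$-regular}) if every smooth (locally square integrable) $\xi:\R\to\g$ is the control of a unique path with $c(0)=e$. For $x\in G$ we set
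\[
\A_x=\{\xi\in L^2([0,1],\g):\ \xi\text{ is the control of some path from $e$ to $x$}\}.
\]
\end{definition}

If $G$ is $L^2$-regular, then $\A_x$ is the fiber over $x$ of the evolution map, as in \cite{BHM}. This applies to all Banach Lie groups \cite{Gloeckner}. Controls are unchanged by right translation of the path. Hence, if we define $\bar\xi(t)=-\xi(1-t)$, and let $\xi*\eta$ be $2\xi(2t)$ on $[0,\frac12]$ and $2\eta(2t-1)$ on $[\frac12,1]$, then
\begin{equation}\label{eq:concat}
\xi\in\A_x,\ \eta\in\A_y\quad\Longrightarrow\quad \bar\xi\in\A_{x^{-1}},\quad \xi*\eta\in\A_{yx}.
\end{equation}

\begin{definition}[Strong metrics]
A smooth Riemannian metric $g$ is \emph{strong} if it induces the given topology on each tangent space, \emph{right-invariant} if all $\mu^y$ are isometries, and \emph{geodesically convex} if any two points are joined by a minimizing geodesic. We write $d$ for its geodesic distance, $|\cdot|$ for the norm of $g_e$, and $\|\cdot\|$ for the resulting norm on $L^2([0,1],\g)$.
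\end{definition}

\begin{example}[A semidirect product]\label{ex:semi}
Let $A=L^2([0,1],\R)$ and $B=L^2([0,1],\CC)$. By dominated convergence, multiplication by $e^{ia}$ is a strongly continuous unitary representation of $A$ on $B$. Thus the product
\[
(a,u)(b,v)=(a+b,e^{ib}u+v)
\]
defines a Hilbert half-Lie group $A\ltimes B$ whose right translations are affine isometries.
\end{example}

This representation is known for its lack of differentiable vectors \cite{BN}. We need this fact and a variant of it, so we include the short proof.

\begin{lemma}[Periodic maps on $L^2$]\label{lem:periodic}
\leavevmode
\begin{enumerate}[(a)]
\item If $u\in B$, $\varepsilon>0$, and $A\ni a\mapsto e^{i\varepsilon a}u\in B$ is differentiable at $0$, then $u=0$.
\item If $f\in C^2(A,\R)$ satisfies $f(a+2\pi1_I)=f(a)$ for all $a\in A$ and all intervals $I\subseteq[0,1]$, then $f$ is constant.
\end{enumerate}
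\end{lemma}

\begin{proof}
(a) The derivative in the direction $1_I$ is $i\varepsilon1_Iu$, and the map has the same value at $0$ and at $2\pi\varepsilon^{-1}1_I$. Hence $\int_I|u|^2=o(|I|)$, uniformly as $|I|\to0$. Summing over fine partitions of $[0,1]$ gives $u=0$.

(b) Taylor's formula for $f(a+2\pi1_I)-f(a-2\pi1_I)=0$ gives $df(a)1_I=o(|I|)$, uniformly in $I$. By subdivision, $df(a)$ vanishes on all step functions, and these are dense.
\end{proof}

\section{The Hopf--Rinow theorem on half-Lie groups}
\label{sec:HR}

We begin with the sufficient condition. Part (a) below is the direct-method argument of \cite{BHM}, arranged so that it does not use regularity. Part (b) shows that the existence half of $L^2$-regularity follows from the closure condition.

\begin{theorem}[Hopf--Rinow without regularity]\label{thm:suff}
Let $G$ be a connected half-Lie group with a strong right-invariant metric.
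\begin{enumerate}[(a)]
\item If $\A_x$ is weakly sequentially closed, then $y$ and $xy$ are joined by a minimizing geodesic for each $y\in G$. If this holds for all $x$, the metric is geodesically convex.
\item If $\A_e$ is closed in norm, then every $\xi\in L^2([0,1],\g)$ is the control of a path starting at $e$.
\item If the sets $\A_x$ are pairwise disjoint and $\A_e$ is weakly sequentially closed, then every $\A_x$ is weakly sequentially closed.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A sequence minimizing $\|\cdot\|$ on $\A_x$ has a weakly convergent subsequence. Its limit lies in $\A_x$ and is a minimizer by lower semicontinuity. By Lemma~\ref{lem:controls}(b) it is the control of a minimizing geodesic from $e$ to $x$. Now apply $\mu^y$.

(b) By Lemma~\ref{lem:controls}(c) there are $\xi_n\in\bigcup_x\A_x$ with $\xi_n\to\xi$. Then $\xi_n*\bar\xi_n\in\A_e$ by \eqref{eq:concat}, so $\xi*\bar\xi$ is the control of a loop $c$ at $e$. The path $t\mapsto c(t/2)$ has control $\xi$.

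(c) Let $\A_x\ni\xi_n\wto\xi$. Then $\A_e\ni\xi_n*\bar\xi_1\wto\xi*\bar\xi_1$, so the limit is the control of a loop $c$ at $e$. The paths $c(t/2)$ and $c(1-t/2)$ show that $\xi$ and $\xi_1$ both lie in $\A_{c(1/2)}$. Thus $c(1/2)=x$.
\end{proof}

The converse is our first main result. On a Hilbert Lie group, the strong right-invariant metrics correspond exactly to the inner products on $\g$ which induce its topology.

\begin{theorem}[Characterization of the Hopf--Rinow property]\label{thm:char}
For a connected Hilbert Lie group $G$, the following are equivalent:
\begin{enumerate}[(a)]
\item Every strong right-invariant metric on $G$ is geodesically convex.
\item Every set $\A_x$ is weakly sequentially closed.
\item The set $\A_e$ is weakly sequentially closed.
\item No set $\A_w$ with $w\ne e$ contains a weakly null sequence.
\end{enumerate}
If these conditions fail and $\g$ is separable, then for each strong right-invariant metric $g$ there is a compact operator $K\ge0$ such that the right-invariant metric defined by $g_e(X+KX,Y)$ is not geodesically convex.
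\end{theorem}

The idea is to add a large compact operator to the metric. This does not penalize a weakly null sequence of controls, once its oscillations in time are averaged out. On the other hand, any fixed control is penalized by a suitable finite-rank operator. To find one operator which works against all candidates for a minimizer, we use the following result of Simons \cite[Lemma~2]{Simons}, which grew out of James' theorem on weak compactness. We state it for infima.

\begin{lemma}[Simons' inequality]\label{lem:simons}
Let $(E_k)_{k\ge1}$ be a uniformly bounded sequence of real functions on a nonempty set $\mathcal B$, and let $\Delta$ be the set of all sequences $\lambda_k\ge0$ with $\sum_k\lambda_k=1$. If $\sum_k\lambda_kE_k$ attains its infimum on $\mathcal B$ for every $\lambda\in\Delta$, then
\[
\inf_{\xi\in\mathcal B}\ \liminf_{k\to\infty}E_k(\xi)\le\sup_{\lambda\in\Delta}\ \inf_{\xi\in\mathcal B}\sum_k\lambda_kE_k(\xi).
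\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
As $G$ is $L^2$-regular, the sets $\A_x$ are pairwise disjoint. Theorem~\ref{thm:suff} therefore gives (c)~$\Leftrightarrow$~(b)~$\Rightarrow$~(a).

(d) $\Rightarrow$ (b): Let $\A_x\ni\xi_n\wto\xi$, and let $c_n$ and $c$ be the paths starting at $e$ with these controls. By the product rule, $t\mapsto c(t)^{-1}c_n(t)$ has the control
\[
\zeta_n(t)=\Ad(c(t)^{-1})\big(\xi_n(t)-\xi(t)\big).
\]
Pointwise application of $\Ad(c^{-1})$ is a bounded operator on $L^2([0,1],\g)$. Hence $(\zeta_n)$ is a weakly null sequence in $\A_{c(1)^{-1}x}$, and (d) gives $c(1)=x$.

(a) $\Rightarrow$ (d): Fix any strong right-invariant metric $g$. Suppose that $w\ne e$ and $\A_w\ni\zeta_n\wto0$. Let $L=\sup_n\|\zeta_n\|<\infty$. As $g$ is strong, $d(e,w)>0$, and we may choose $\Lambda>0$ with
\begin{equation}\label{eq:Lambda}
(1+\Lambda)\,d(e,w)^2>L^2.
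\end{equation}
Up to null sets, all $\zeta_n$ take values in one separable closed subspace $\mathfrak s\subseteq\g$; we take $\mathfrak s=\g$ if $\g$ is separable. Choose finite-dimensional subspaces $\mathfrak s_1\subseteq\mathfrak s_2\subseteq\cdots$ with dense union in $\mathfrak s$, and let $P_k$ be the orthogonal projection onto $\mathfrak s_k\oplus\mathfrak s^\perp$. For $\lambda\in\Delta$ put $K_\lambda=\Lambda\sum_k\lambda_kP_k$. The series converges in operator norm, so $K_\lambda$ is compact on $\mathfrak s$. Let $g^\lambda$ be the strong right-invariant metric with $g^\lambda_e(X,Y)=g_e(X+K_\lambda X,Y)$, and let $d^\lambda$ be its distance.

We claim that
\begin{equation}\label{eq:bound}
d^\lambda(e,w)\le L\qquad\text{for all }\lambda\in\Delta.
\end{equation}
Divide $[0,1]$ into $m$ equal intervals $I_j$, and put $X_{n,j}=\int_{I_j}\zeta_n\,dt$. Lemma~\ref{lem:average}, applied to $g^\lambda$, gives a constant $C$ such that for all large $m$ and all $n$,
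\[
d^\lambda(e,w)\le\sum_{j=1}^m\Big(|X_{n,j}|+g_e(K_\lambda X_{n,j},X_{n,j})^{1/2}\Big)+\frac Cm .
\]
Here $\sum_j|X_{n,j}|\le\|\zeta_n\|\le L$. For fixed $m$ and $j$ we have $X_{n,j}\wto0$ in $\mathfrak s$, hence $K_\lambda X_{n,j}\to0$ in norm. Letting first $n\to\infty$ and then $m\to\infty$ proves \eqref{eq:bound}.

Assume now that for every $\lambda\in\Delta$ there is a minimizing $g^\lambda$-geodesic from $e$ to $w$. Put
\[
\mathcal B=\{\xi\in\A_w:\|\xi\|\le L\},\qquad E_k(\xi)=\|\xi\|^2+\Lambda\|P_k\xi\|^2 .
\]
The functions $E_k$ are uniformly bounded on $\mathcal B$, and $\sum_k\lambda_kE_k(\xi)$ is the squared $L^2$ norm of $\xi$ with respect to $g^\lambda$. By Lemma~\ref{lem:controls}(b), the control of the minimizing geodesic minimizes this function on $\A_w$, with value $d^\lambda(e,w)^2\le L^2$. In particular, this control lies in $\mathcal B$. Lemma~\ref{lem:simons} yields $\inf_{\mathcal B}\liminf_kE_k\le L^2$. However, $P_k\to\Id$ strongly, so every $\xi\in\mathcal B$ satisfies
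\[
\lim_{k\to\infty}E_k(\xi)=(1+\Lambda)\|\xi\|^2\ge(1+\Lambda)\,d(e,w)^2 .
\]
This contradicts \eqref{eq:Lambda}. Hence some $g^\lambda$ is not geodesically convex. This proves the implication and also the last assertion of the theorem.
\end{proof}

Up to the center, the conditions can be read off from the Lie algebra.

\begin{corollary}[A criterion in terms of the Lie bracket]\label{cor:bracket}
If a connected Hilbert Lie group $G$ satisfies the conditions of Theorem~\ref{thm:char}, then
\begin{equation}\label{eq:bracket}
X_n\wto X,\ Y_n\wto Y\quad\Longrightarrow\quad[X_n,Y_n]\wto[X,Y].
\end{equation}
The converse holds if $G$ has trivial center.
\end{corollary}

\begin{proof}
Suppose that \eqref{eq:bracket} fails. By bilinearity and passage to a subsequence, there are weakly null sequences with $[X_n,Y_n]\wto Z\ne0$. The Baker--Campbell--Hausdorff formula gives, for small $t>0$ and uniformly in $n$,
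\[
\exp(tX_n)\exp(tY_n)\exp(-tX_n)\exp(-tY_n)=\exp(V_n),\qquad V_n=t^2[X_n,Y_n]+O(t^3).
\]
Fix $t$ and pass to a subsequence with $V_n\wto V$. Then $V=t^2Z+O(t^3)$, so $\exp(-V)\ne e$ if $t$ was chosen small enough. The step functions with the successive values $-5tY_n$, $-5tX_n$, $5tY_n$, $5tX_n$, $-5V_n$ on five equal intervals lie in $\A_e$. Their weak limit lies in $\A_{\exp(-V)}$, so condition (c) fails.

Conversely, assume \eqref{eq:bracket}. Let $\A_w\ni\zeta_n\wto0$, with corresponding paths $c_n$, and let $Y\in\g$. The curves $Y_n(t)=\Ad(c_n(t))Y$ solve $Y_n'=[\zeta_n,Y_n]$. By the inequalities of Gronwall and Cauchy--Schwarz, they are bounded and $\frac12$-H\"older, uniformly in $n$. With $I_j=[\frac{j-1}m,\frac jm]$ it follows that
\[
\Ad(w)Y-Y=\sum_{j=1}^m\Big[\int_{I_j}\zeta_n\,dt,\ Y_n(j/m)\Big]+O(m^{-1/2}),
\]
uniformly in $n$. For fixed $m$, choose a subsequence along which all $Y_n(j/m)$ converge weakly. Along it the sum tends weakly to $0$ by \eqref{eq:bracket}. Letting $m\to\infty$ gives $\Ad(w)=\Id$. As $G$ is connected, $w$ is central, hence $w=e$. This is condition (d).
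\end{proof}

\begin{example}[Hilbert--Schmidt groups and tori]
In terms of matrix units, $[E_{1n}-E_{n1},E_{n2}-E_{2n}]=E_{12}-E_{21}$ for $n\ge3$. This violates \eqref{eq:bracket}. Hence the identity components of the orthogonal, unitary, and general linear Hilbert--Schmidt groups of $\ell^2$ all carry strong right-invariant metrics which are not geodesically convex.

The center cannot be ignored in Corollary~\ref{cor:bracket}. Let $(e_n)_{n\ge0}$ be the standard basis of $\ell^2$, and let $\Gamma$ be the discrete subgroup generated by the vectors $e_0+e_n$, $n\ge1$. In the abelian group $\ell^2/\Gamma$, the constant controls $-e_n$ all lead to $e_0+\Gamma\ne\Gamma$, so condition (d) fails.
\end{example}

The failure can be as drastic as in Atkin's example \cite{Atkin}. We show this on a Heisenberg group, whose geodesics are computed as in finite dimensions \cite{Eberlein}. For degeneracies of \emph{weak} invariant metrics on such groups, see \cite{MT}.

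\begin{theorem}[Points without a connecting geodesic]\label{thm:heis}
There is a contractible two-step nilpotent Hilbert Lie group with a strong right-invariant metric $g$ such that $\exp^g_e$ is not surjective.
\end{theorem}

\begin{proof}
Regard $H=L^2([1,2],\CC)$ as a real Hilbert space, and let $(Jx)(s)=is\,x(s)$. This operator is skew-adjoint of norm $2$. On $G=H\times\R$ define
\[
(x,z)(\tilde x,\tilde z)=\big(x+\tilde x,\ z+\tilde z+\tfrac12\langle J\tilde x,x\rangle\big).
\]
A path $(x,z)$ has the control $(x',\theta)$ with $\theta=z'-\frac12\langle Jx,x'\rangle$. We use the metric $|x'|^2+\theta^2$. Its Euler--Lagrange equations are $\theta'=0$ and $x''=\theta Jx'$. Along a geodesic starting at $e$ we thus have $x'(t)=e^{t\theta J}v$ for some $v\in H$. With $\sinc r=\sin(r)/r$ this gives
\[
|x(1)(s)|=|v(s)|\,|\sinc(\theta s/2)|.
\]

Suppose that $x(1)=x_0$, where $x_0(s)=2-s$. If $|\theta|>\pi$, then $[|\theta|,2|\theta|)$ contains a nonzero multiple of $2\pi$, so $\sinc(\theta s_0/2)=0$ for some $s_0\in[1,2)$. As $x_0(s_0)\ne0$, we get $|v(s)|\ge C/|s-s_0|$ near $s_0$ for some $C>0$, which is impossible in $L^2$. Hence $|\theta|\le\pi$. Since $\sinc$ decreases on $[0,\pi]$,
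\[
\sinc(\theta s/2)\ge\sinc(\pi s/2)=\frac{\sin(\pi(2-s)/2)}{\pi s/2}\ge\frac{2-s}{\pi},\qquad s\in[1,2].
\]
Thus $|v(s)|\le\pi$ almost everywhere, so $|x'(t)|\le\pi$ and $|x(t)|\le\pi t$. It follows that
\[
|z(1)|\le|\theta|+\frac12\int_0^1|Jx|\,|x'|\,dt\le\pi+\frac{\pi^2}2<9 .
\]
So no geodesic joins $e$ to $(x_0,9)$.
\end{proof}

Finally, Theorem~\ref{thm:char} does not extend to all half-Lie groups, because these can have too few smooth invariant metrics.

\begin{example}[Convexity without weak closure]
Let $G=A\ltimes B$ be as in Example~\ref{ex:semi}. The flat metric is strong and right-invariant. For any smooth right-invariant metric $g$ and fixed $X,Y\in A\times B$, the function $g_{(a,u)}(X,Y)$ depends only on $e^{ia}$, so it is constant by Lemma~\ref{lem:periodic}(b). Hence every strong right-invariant metric is geodesically convex.

A path $(a,u)$ has the control $(a',e^{-ia}u')$, so $G$ is $L^2$-regular. Let $r_n\in A$ be the Rademacher functions, so that $r_n\wto0$ and $e^{i\pi r_n}=-1$, and let $0\ne v\in B$. The step functions with the values $(4\pi r_n,0)$, $(0,4v)$, $(-4\pi r_n,0)$, $(0,4v)$ on four equal intervals lie in $\A_e$. Their weak limit lies in $\A_{(0,2v)}$.
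\end{example}

\section{Regularity of half-Lie groups}
\label{sec:reg}

Our second main result shows that Banach half-Lie groups need not be regular. In particular, the restriction $k\ge1$ in \cite[Theorem~4.2]{BHM} is necessary.

\begin{theorem}[A Banach half-Lie group without exponential map]\label{thm:nonreg}
There is a half-Lie group $G$, diffeomorphic to a separable Banach space, with the following properties:
\begin{enumerate}[(a)]
\item For some $X\in T_eG$, no path $c:[0,T]\to G$ with $T>0$ has the constant control $X$. Thus $G$ is not regular, and no $C^1$ one-parameter subgroup has initial velocity $X$.
\item $G$ carries a right-invariant local addition.
\item There is a smooth homomorphism $p:G\to\R$, split by a smooth one-parameter subgroup, whose kernel is a regular Banach half-Lie group.
\end{enumerate}
\end{theorem}

The construction combines two classical phenomena. Conjugating the translations of $\R$ by $y\mapsto y-\sin y$ gives a flow with smooth orbits and no fixed point, whose generator nevertheless vanishes at $0$. This is Peano's non-uniqueness phenomenon. We spread it over infinitely many coordinates, using $y_k-\sin y_{k-1}$ instead. The system becomes triangular and therefore uniquely solvable. After a change in the first coordinate, its solution leaves a space of null sequences, as in Dieudonn\'e's counterexample to Peano's existence theorem in $c_0$ \cite{Dieudonne}. Complex coordinates are used only to obtain (b).

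\begin{definition}[Triangular maps]\label{def:tri}
Let $\Omega$ be the set of all complex sequences $x=(x_k)_{k\ge1}$. Let $F$ be the Banach space of all maps $f=(f_k):\Omega\to\Omega$ such that $f_k$ is a continuous function of $\re x_1,\dots,\re x_{k-1}$, is $2\pi$-periodic in each of these variables, and
\[
\|f\|:=\sup_k\|f_k\|_\infty<\infty .
\]
In particular, $f_1$ is constant. Let $F_0\subseteq F$ be the separable closed subspace defined by $\|f_k\|_\infty\to0$. Put $\mathcal T=\Id+F$ and $N=\Id+F_0$, with the metric $\|h-\tilde h\|$. Let $\one=(1,1,\dots)\in F$ and $\mathbf e_1=(1,0,0,\dots)\in F_0$. Define $\vartheta_t,\psi\in\mathcal T$, for $t\in\R$, by
\[
\vartheta_t=\Id+t\one,\qquad \psi(y)_1=y_1,\qquad \psi(y)_k=y_k+ie^{i\re y_{k-1}}\quad(k\ge2).
\]
\end{definition}

\begin{lemma}[Groups of triangular maps]\label{lem:tri}
\leavevmode
\begin{enumerate}[(a)]
\item $\mathcal T$ is a group under composition, and $N$ is a subgroup. For $h\in\mathcal T$, the map $f\mapsto f\circ h$ is an isometric automorphism of $F$ and of $F_0$, and $Nh=h+F_0$.
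\item The maps $\psi$ and $\vartheta_t$ normalize $N$.
\item The subgroup generated by $N$, $\psi$, and all $\vartheta_t$ is a topological group.
\end{enumerate}
\end{lemma}

The lemma is proven in Section~\ref{sec:auxtri}. It implies that $N$ is a half-Lie group with affine right translations.

\begin{proof}[Proof of Theorem~\ref{thm:nonreg}]
Consider the one-parameter group $\varphi_t=\psi\vartheta_t\psi^{-1}$. Define $W\in F$ by $W_1=0$ and $W_k(x)=e^{i\re\psi^{-1}(x)_{k-1}}$ for $k\ge2$. Substituting $x=\psi(y)$ shows that
\begin{equation}\label{eq:flow}
\varphi_t=\Id+t\one+i(e^{it}-1)W .
\end{equation}
In particular, $t\mapsto\varphi_t$ is smooth in the affine Banach space $\mathcal T$. Since $\psi^{-1}(0)=(0,-i,-i,\dots)$, we have $W_k(0)=1$ for all $k\ge2$. By Lemma~\ref{lem:tri},
\[
G=\bigcup_{t\in\R}N\varphi_t=\{\varphi_t+f:\ t\in\R,\ f\in F_0\}
\]
is a topological group. For $h=\varphi_t+f\in G$, formula \eqref{eq:flow} gives
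\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\re h(0)_k=t-\sin t .
\end{equation}
The left-hand side is Lipschitz in $h$, and $t\mapsto t-\sin t$ is a homeomorphism of $\R$. Hence $p(h):=t$ is a well-defined continuous homomorphism with kernel $N$, and $(t,f)\mapsto\varphi_t+f$ is a homeomorphism $\R\times F_0\to G$. We use it as a global chart. In this chart, right translation by $h\in N\varphi_s$ is
\[
(t,f)\mapsto\big(t+s,\ f\circ h+(\varphi_th-\varphi_{t+s})\big).
\]
By \eqref{eq:flow}, the curve $t\mapsto\varphi_th-\varphi_{t+s}$ is smooth in $F$. It takes values in the closed subspace $F_0$, because $\varphi_th\in N\varphi_{t+s}$. So right translations are smooth, and $G$ is a half-Lie group.

The inclusion $G\to\mathcal T$ is smooth. Its derivative at $(t,f)$ sends $(a,b)\in\R\times F_0$ to
\begin{equation}\label{eq:tangent}
v=a(\one-e^{it}W)+b\in F .
\end{equation}
This map is injective: for $k\ge2$ the function $W_k$ takes all values of modulus one, so $\one-e^{it}W\notin F_0$. We identify tangent vectors with their images in $F$. Then $T\mu^h(v)=v\circ h$, and $a=dp(v)$ is invariant under right translations.

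(a) Let $X=\one-W-\mathbf e_1\in T_eG$. Then $dp(X)=1$, and $X(0)=0$ because $X_1=0$ and $X_k=1-W_k$ for $k\ge2$. Suppose that $c:[0,T]\to G$ has the control $X$. After a right translation, $c(0)=\Id$. Then $p(c(t))=t$. Evaluating $c'(t)=X\circ c(t)$ at $0\in\Omega$, we see that $x(t)=c(t)(0)$ satisfies
\[
x_k(t)=\int_0^tX_k(x(s))\,ds,\qquad k\ge1.
\]
As $X_k$ depends only on the first $k-1$ coordinates and vanishes at $0$, induction on $k$ gives $x_k\equiv0$. Now \eqref{eq:limit} yields $T-\sin T=0$, which is false.

(b) Let $\chi(a)=(e^{ia}-1)/(ia)$, with $\chi(0)=1$. For $v\in T_hG$ such that $a=dp(v)$ satisfies $|a|<2\pi$, put
\[
\tau(v)=h+a\one+\chi(a)(v-a\one)\in\mathcal T.
\]
This expression commutes with composition from the right. By \eqref{eq:flow} and \eqref{eq:tangent}, for $h=\varphi_t+f$ it equals $\varphi_{t+a}+f+\chi(a)b$. Thus $\tau$ takes values in $G$, and in the chart
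\[
\tau(t,f;a,b)=\big(t+a,\ f+\chi(a)b\big).
\]
Since $\chi(a)\ne0$ for $|a|<2\pi$, the map $(\pi_G,\tau)$ is a diffeomorphism onto the open set of all $(h,\tilde h)$ with $|p(h)-p(\tilde h)|<2\pi$.

(c) The maps $p$ and $t\mapsto\varphi_t$ are linear in the chart, so it remains to show that $N$ is regular. Let $\xi:\R\to F_0$ be continuous. A path $c=\Id+f$ with $f(0)=0$ has the control $\xi$ exactly if
\[
f_k(t)=\int_0^t\xi_k(s)\circ(\Id+f(s))\,ds,\qquad k\ge1.
\]
The integrand involves only $f_1,\dots,f_{k-1}$, so these equations recursively determine unique $C^1$ curves $f_k$. Moreover, $\|f_k'(t)\|_\infty=\|\xi_k(t)\|_\infty$ tends to $0$ as $k\to\infty$, locally uniformly in $t$. Hence $f$ is a $C^1$ curve in $F_0$.
\end{proof}

\begin{remark}[What remains open]\label{rem:open}
The model space above contains $c_0$, and it is the existence of a path with a given control which fails. We do not know whether every Hilbert half-Lie group is regular, even if it carries a strong right-invariant metric. Nor do we know whether uniqueness can fail on a Banach half-Lie group. By Theorem~\ref{thm:suff}, the Hopf--Rinow theorem does not depend on the answers.
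\end{remark}

\section{Differentiable elements in half-Lie groups}
\label{sec:diff}

In the presence of a right-invariant local addition, \cite[Theorem~3.4]{BHM} makes $G^k$ a manifold such that the inclusion $G^k\to G$ is smooth and $T_eG^k$ consists of all $X$ for which $R_X$ is $C^k$. Each such $X$ is then the velocity of a smooth curve in $G$ which stays in $G^k$. In general no such manifold structure exists.

\begin{theorem}[The local addition cannot be omitted]\label{thm:noadd}
For every integer $k\ge1$ there are a contractible Hilbert half-Lie group $G$ and a vector $X\in T_eG$ such that $R_X$ is $C^k$, but no smooth curve $c$ in $G$ with $c(0)=e$ and $c'(0)=X$ takes its values in $G^1$.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be as in Example~\ref{ex:semi}, and let $V$ be the Hilbert space of square summable sequences $(u_n)_{n\ge1}$ in $B$. The formulas
\[
(\rho(a)u)_n=e^{i2^{-n}a}u_n,\qquad (U(t)u)_n=e^{int}u_n
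\]
define commuting, strongly continuous unitary representations of $A$ and $\R$ on $V$. Let $\beta\in V$ have the constant functions $\beta_n=n^{-k-2}$ as components. Then $\gamma(t)=U(t)\beta$ is $C^{k+1}$, but it is not $C^{k+2}$ on any interval. We equip the topological group $G=A\times\R\times V$, with the product
\[
(a,t,u)(b,s,w)=\big(a+b,\ t+s,\ \rho(b)U(s)u+w\big),
\]
with the global chart $\kappa(a,t,u)=(a,t,u-\gamma(t))$. In this chart, right translation by $(b,s,w)$ is
\[
(a,t,v)\mapsto\big(a+b,\ t+s,\ \rho(b)U(s)v+w+U(t+s)(\rho(b)\beta-\beta)\big).
\]
The $n$-th component of $\rho(b)\beta-\beta$ has norm at most $2^{-n}\|b\|_{L^2}$, so the last term is smooth in $t$. Hence $G$ is a half-Lie group.

Let $X$ be the initial velocity of the $C^1$ curve $t\mapsto(0,t,0)\in G$. Since $(0,t,0)(b,s,w)=(b,t+s,w)$, the field $R_X$ is given in the chart by $(b,s,v)\mapsto(0,1,-\gamma'(s))$. So it is $C^k$.

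Now let $x=(a,t,u)\in G^1$. The map $A\ni b\mapsto(b,0,0)\in G$ is smooth, and
\[
\kappa\big(x\,(b,0,0)\big)=\big(a+b,\ t,\ \rho(b)u-\gamma(t)\big).
\]
Thus $b\mapsto\rho(b)u$ is differentiable, and $u=0$ by Lemma~\ref{lem:periodic}(a). A smooth curve $c$ as in the statement would therefore satisfy $\kappa(c(r))=(a(r),t(r),-\gamma(t(r)))$ with $t(0)=0$ and $t'(0)=1$. Then $\gamma$ would be smooth near $0$, a contradiction.
\end{proof}

The condition on $\mu_x^{-1}$ in the definition of $G^k$ cannot be omitted either.

\begin{proposition}[Smooth left translations with non-differentiable inverse]
There is a (disconnected) Banach half-Lie group with an element $z$ such that $\mu_z$ is smooth and $\mu_z^{-1}$ is nowhere differentiable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tri}, $\alpha(h)=\psi h\psi^{-1}$ is an automorphism of the topological group $N$. The product $(h,j)(\tilde h,l)=(h\,\alpha^j(\tilde h),j+l)$ makes $N\times\mathbb Z$ a half-Lie group, since on each component its right translations are right translations of $N$. For $z=(\Id,1)$ we have $\mu_z(h,j)=(\alpha(h),j+1)$. Here $\alpha(\Id+f)=\Id+Q(f)\circ\psi^{-1}$, where $Q(f)_1=f_1$ and
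\[
Q(f)_k(x)=f_k(x)+ie^{i\re x_{k-1}}\big(e^{i\re f_{k-1}(x)}-1\big),\qquad k\ge2.
\]
The map $Q:F_0\to F_0$ is an everywhere convergent power series, so $\mu_z$ is smooth. The equation $dQ(0)f=\mathbf e_1$ forces $f_1=1$ and $f_k(0)=\re f_{k-1}(0)$. Then $f_k(0)=1$ for all $k$, which is impossible in $F_0$. Thus $T_e\mu_z$ is not surjective, and $\mu_z^{-1}$ is not differentiable at $z$. As it commutes with right translations, it is differentiable nowhere.
\end{proof}

\section{Auxiliary results on controls}
\label{sec:auxcontrols}

This section contains the two lemmas on controls which were used in Section~\ref{sec:HR}.

\begin{lemma}[Controls and energy]\label{lem:controls}
Let $G$ be a connected half-Lie group with a strong right-invariant metric $g$.
\begin{enumerate}[(a)]
\item The map $G\times TG\ni(y,v)\mapsto T\mu^y(v)\in TG$ is continuous. In particular, every $C^1$ path has a continuous control.
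\item $\inf\{\|\xi\|:\xi\in\A_x\}=d(e,x)$, and the minimizers are the controls of the minimizing geodesics $[0,1]\to G$ from $e$ to $x$.
\item $\bigcup_x\A_x$ is dense in $L^2([0,1],\g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $(y_0,v_0)$. There are a neighborhood $O$ of $\pi_G(v_0)y_0$ and $r>0$ such that $\Phi=(\pi_G,\exp^g)$ maps the set of vectors over $O$ of length less than $r$ diffeomorphically onto an open set. Choose $s>0$ so small that $sv_0$ has length less than $r$ and lies in the domain of $\exp^g$. Right translations preserve lengths and geodesics. Hence, for $(y,v)$ near $(y_0,v_0)$,
\[
sT\mu^y(v)=\Phi^{-1}\big(\pi_G(v)y,\ \exp^g(sv)y\big),
\]
and the right-hand side is continuous because $G$ is a topological group.

(b) A path with control $\xi$ has speed $|\xi(t)|$. So $d(e,x)\le\int_0^1|\xi|\,dt\le\|\xi\|$ for $\xi\in\A_x$. Broken geodesics of constant speed have piecewise continuous controls by (a), and their lengths approximate $d(e,x)$. This identifies the infimum. It is attained precisely by paths of constant speed and length $d(e,x)$. By the Gauss lemma \cite[Chapter~VIII]{Lang}, these are the minimizing geodesics.

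(c) It suffices to approximate a step function $\xi$ with dyadic break points. For large $m$, it has a constant value $X$ on each dyadic interval of length $2^{-m}$. On this interval we follow a right translate of $[0,2^{-m}]\ni t\mapsto\exp^g(tX)$, chosen so that the pieces form a path starting at $e$. By (a), the control of $t\mapsto\exp^g(tX)$ tends to $X$ as $t\to0$. Only finitely many $X$ occur, so the controls of these paths converge to $\xi$ in $L^\infty$ as $m\to\infty$.
\end{proof}

\begin{lemma}[Averaging of controls]\label{lem:average}
Let $G$ be a connected Hilbert Lie group with a strong right-invariant metric. There is $C>0$ such that for all $w\in G$, $\xi\in\A_w$, and integers $m>C\|\xi\|^2$,
\[
d(e,w)\le\sum_{j=1}^m\Big|\int_{I_j}\xi\,dt\Big|+\frac{C\|\xi\|^2}m,\qquad I_j=\Big[\frac{j-1}m,\frac jm\Big].
\]
\end{lemma}

\begin{proof}
In the exponential chart, a path $\exp V(t)$ has the control $\xi$ if and only if $V'=M(V)\xi$, where $M$ is a smooth $L(\g)$-valued map with $M(0)=\Id$. Choose $r,C_0>0$ such that the ball $|V|\le3r$ lies in the chart and $\|M(V)\|\le2$ and $\|M(V)-\Id\|\le C_0|V|$ hold on it. Let $C=\max(r^{-2},2C_0)$ and $\ell_j=\int_{I_j}|\xi|\,dt$. By Cauchy--Schwarz, $\sum_j\ell_j^2\le\|\xi\|^2/m<r^2$.

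Let $c$ be the path from $e$ to $w$ with control $\xi$. On $I_j$, the path $c(t)c(\frac{j-1}m)^{-1}$ starts at $e$ and has the same control. In the chart it therefore satisfies $|V(t)|\le2\ell_j$, and its endpoint $V_j$ satisfies $|V_j-\int_{I_j}\xi\,dt|\le2C_0\ell_j^2$. The path $t\mapsto\exp(tV_j)$, $0\le t\le1$, has length $|V_j|$. By right invariance, $d\big(c(\frac{j-1}m),c(\frac jm)\big)\le|V_j|$. Summing over $j$ gives the claim.
\end{proof}

\section{Auxiliary results on triangular maps}
\label{sec:auxtri}

We use the notation of Definition~\ref{def:tri}. Let $\sigma(r)=2\sin(\min(r,\pi)/2)$ for $r\ge0$. This function is continuous and nondecreasing, $\sigma(r)\le\min(r,2)$, and $|e^{ia}-e^{ib}|\le\sigma(|a-b|)$ for $a,b\in\R$. Moreover, $r\mapsto r-\sigma(r)$ is an increasing homeomorphism of $[0,\infty)$. We denote its inverse by $\omega$.

\begin{lemma}[A recursive estimate]\label{lem:rec}
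Let $\delta_0=0$, and let $\delta_k,\varepsilon_k\ge0$ satisfy
\begin{equation}\label{eq:rec}
\varepsilon_k\le\delta_k+\sigma(\delta_{k-1}),\qquad \delta_k\le\varepsilon_k+\sigma(\delta_{k-1}),\qquad k\ge1.
\end{equation}
If one of the sequences is bounded, then so is the other, and
\[
\sup_k\varepsilon_k\le2\sup_k\delta_k,\qquad \sup_k\delta_k\le\omega\big(\sup_k\varepsilon_k\big).
\]
The same inequalities hold with $\limsup$ in place of $\sup$.
\end{lemma}

\begin{proof}
The two sequences differ by at most $2$. Let $\delta$ and $\varepsilon$ be their suprema, or their upper limits. As $\sigma$ is continuous and nondecreasing, $\varepsilon\le\delta+\sigma(\delta)\le2\delta$ and $\delta-\sigma(\delta)\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
(a) Let $h=\Id+f\in\mathcal T$. The equation $h(y)=x$ reads $y_k=x_k-f_k(y)$ and determines $y_1,y_2,\dots$ in turn. By induction, $y_k-x_k$ is a continuous $2\pi$-periodic function of $\re x_1,\dots,\re x_{k-1}$, and it is bounded by $\|f_k\|_\infty$. Thus $h$ is bijective and $h^{-1}\in\mathcal T$, with $h^{-1}\in N$ if $h\in N$. For $\tilde f\in F$, the function $\tilde f_k\circ h$ is again continuous and periodic in $\re x_1,\dots,\re x_{k-1}$. It has the same supremum norm as $\tilde f_k$ because $h$ is onto. The remaining claims follow from $(\Id+\tilde f)h=h+\tilde f\circ h$.

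(b) For $y,\tilde y\in\Omega$, the definition of $\psi$ shows that
\begin{equation}\label{eq:points}
\delta_k=|y_k-\tilde y_k|\quad\text{and}\quad\varepsilon_k=|\psi(y)_k-\psi(\tilde y)_k|\quad\text{satisfy \eqref{eq:rec}.}
\end{equation}
Let $h\in\mathcal T$. Putting $\tilde y=h(y)$ and taking suprema over $y$, we see that $\delta_k=\|(h-\Id)_k\|_\infty$ and $\varepsilon_k=\|(\psi h-\psi)_k\|_\infty$ satisfy \eqref{eq:rec} as well. By Lemma~\ref{lem:rec}, one of these sequences tends to $0$ if and only if the other does. So $h\in N$ if and only if $\psi h\in\psi+F_0=N\psi$, that is, $\psi N\psi^{-1}=N$. The same holds for $\vartheta_t$, because $\vartheta_th-\vartheta_t=h-\Id$.

(c) Let $\mathcal U\subseteq\mathcal T$ be the subgroup of all $h$ such that $h$ and $h^{-1}$ are uniformly continuous for the distance $\sup_k|x_k-\tilde x_k|\in[0,\infty]$ on $\Omega$. For $h,\tilde h,h_0,\tilde h_0\in\mathcal U$, right invariance of the metric gives
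\[
\|h\tilde h-h_0\tilde h_0\|\le\|h-h_0\|+\|h_0\tilde h-h_0\tilde h_0\|,\qquad
\|h^{-1}-h_0^{-1}\|=\|h_0^{-1}h_0-h_0^{-1}h\|.
\]
By uniform continuity of $h_0$ and $h_0^{-1}$, both expressions tend to $0$ as $h\to h_0$ and $\tilde h\to\tilde h_0$. Thus $\mathcal U$ is a topological group. It clearly contains $\vartheta_t$. It contains $N$, since each $f\in F_0$ is the uniform limit of its truncations $(f_1,\dots,f_k,0,\dots)$, which are uniformly continuous. Finally, it contains $\psi$ by \eqref{eq:points} and Lemma~\ref{lem:rec}.
\end{proof}

\end{document}
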